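\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\1{\boldsymbol{1}}
\def\C{\mathcal C}
\def\D{\mathcal D}
\def\K{\mathcal K}
\def\ce{\mathbb C}
\def\er{\mathbb R}
\def\ef{\mathbb F}
\def\ep{\varepsilon}
\def\f{\boldsymbol{f}}
\def\co{\operatorname{conv}}
\def\ext{\operatorname{ext}}
\def\id{\operatorname{id}}
\def\ov{\overline}
\def\di{\,\mathrm{d}}
\def\inj{\mathbin{\widehat{\otimes}_\varepsilon}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\setsep}{;\,}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\title[Minimal measures and $L_1$-preduals]{Uniqueness of minimal representing measures and $L_1$-preduals}
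\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{vector measures; minimal and maximal measures; simplexoid; injective tensor product; $L_1$-predual}
\subjclass[2010]{46A55; 46G10; 46B28; 46B25}

\begin{document}

\begin{abstract}
Kalenda and Spurn\'y proved that functionals on $C(K,E)$ have unique minimal representing measures on $K\times B_{E^*}$ exactly when $B_{E^*}$ is a simplexoid. We determine all Banach spaces which may replace $C(K)$ in this theorem: it holds for the injective tensor product $X\inj E$ and every $E$ if and only if $X$ is an $L_1$-predual. It suffices to test four-dimensional spaces $E$, or a single renorming of $\ell_2$. For arbitrary $X$ and $E$ we describe the maximal measures on the dual ball of $X\inj E$ and characterize uniqueness for each individual functional. The spaces may be real or complex and need not be separable.
\end{abstract}

\maketitle

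\section{Introduction}

By the Choquet--Bishop--de Leeuw theorem, every norm-one functional on a Banach space $X$ is the barycenter of a maximal probability measure on the dual unit ball $B_{X^*}$. Two uniqueness properties are attached to this representation. The measure is unique for all norm-one functionals precisely when $B_{X^*}$ is a simplexoid, i.e., when all its proper faces are simplices \cite{fuhr-phelps,phelps}. A stronger property, which involves also the points inside the ball, was shown by Lazar \cite{lazar} and Effros \cite{effros} to characterize $L_1$-preduals, the spaces whose dual is isometric to an $L_1$-space.

For spaces of continuous functions on a compact space $K$ with values in a Banach space $E$, representation by boundary vector measures is due to Saab and Talagrand \cite{saab,saab-tal}. Batty \cite{batty} transferred vector measures on $K$ to positive measures on $K\times B_{E^*}$. The set $N(\mu)$ of all positive measures of least norm which correspond to a vector measure $\mu$ was studied by Kalenda and Spurn\'y \cite{KS}. They proved that all the sets $N(\mu)$ are singletons if and only if $E^*$ is strictly convex \cite[Theorem 4.4]{KS}. Their final result \cite[Theorem 5.23]{KS} says that every $N(\mu)$ has just one element minimal in Batty's order $\prec_{\D}$ if and only if $B_{E^*}$ is a simplexoid.

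These theorems concern the whole space $C(K,E)=C(K)\inj E$. In \cite{KS2} the same authors turn to its subspaces. They compare several notions of simpliciality, describe boundary measures by orderings for spaces containing constants, and characterize uniqueness in a representation by positive measures on $K\times B_{E^*}$.

Our aim is to find the exact range of validity of \cite[Theorem 5.23]{KS}. For any closed subspace $H\subset C(K,E)$, the measures minimal in the order generated by $H$ correspond to maximal measures on $B_{H^*}$ (see Proposition~\ref{P:dictionary}). Hence that theorem is the case $X=C(K)$ of the statement
\begin{equation}\label{eq:main}
B_{(X\inj E)^*}\mbox{ is a simplexoid}\iff B_{E^*}\mbox{ is a simplexoid}.
\end{equation}
We obtain the following results.

The main one is Theorem~\ref{T:main}: \emph{the equivalence \eqref{eq:main} holds for every Banach space $E$ if and only if $X$ is an $L_1$-predual.} So the theorem of Kalenda and Spurn\'y extends to all $L_1$-preduals, including those not isometric to any function space with constants, and it extends to no other space. If $X$ is not an $L_1$-predual, then \eqref{eq:main} fails for an explicit four-dimensional space $E$, and also for one fixed renorming of $\ell_2$. The proper faces of the dual balls of these test spaces are points and segments. Segments cannot be avoided (see Example~\ref{ex:fermat}).

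We also replace both uniqueness theorems of \cite{KS} by criteria for a single measure $\mu$, with no assumption on $E$ (see Theorem~\ref{T:local}). For arbitrary $X$ and $E$ we show that a measure on $B_{X^*}\times B_{E^*}$ induces a maximal measure on $B_{(X\inj E)^*}$ if and only if both its marginals are maximal (see Theorem~\ref{T:marginals}). Together these results decide when a given functional on $X\inj E$ has a unique maximal representing measure (see Theorem~\ref{T:functional}).

Several ingredients have predecessors. The work closest to Theorem~\ref{T:functional} is the above-mentioned part of \cite{KS2}. For Dirac measures, Theorem~\ref{T:marginals} is the description of extreme points from \cite{ruess-stegall,lima-olsen}. Its analogues for compact convex sets and for function spaces with constants are due to Batty \cite{batty-tensor} and Ka\v{c}ena \cite{kacena}. Boundary vector measures on tensor products with an $L_1$-predual were used by E.~and P.~Saab \cite{saabs}, see also \cite{ondrej-spurny}. The idea of recognizing simplices by tensoring with a test object comes from Namioka and Phelps \cite{namioka-phelps}. Triples of functionals with sum zero, which appear in Section~\ref{s:char}, are a standard tool in the study of intersection properties of balls \cite{lima}. As far as we know, the test spaces and the resulting characterization of $L_1$-preduals are new.

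\section{Preliminaries}

Here we fix notation and state the results we take from the literature. Banach spaces are nonzero and are considered over $\ef=\er$ or $\ce$. Compact spaces are nonempty and Hausdorff, measures are Radon, and dual balls carry the weak$^*$ topology. The unit sphere of $E$ is $S_E$, the Dirac measure at $t$ is $\ep_t$, and the image of a measure $\nu$ under a map $\theta$ is $\theta(\nu)$. The projections of a product are $\pi_1$ and $\pi_2$. Given Banach spaces $X$ and $E$, we abbreviate
$$A=B_{X^*},\qquad B=B_{E^*}.$$

\subsection{Maximal measures and simplexoids}

Let $Q$ be a compact convex set. For $\lambda,\lambda'\in M_+(Q)$ we write $\lambda\prec\lambda'$ if $\int f\di\lambda\le\int f\di\lambda'$ for all continuous convex $f$, and we then call $\lambda'$ a \emph{majorant} of $\lambda$. The upper envelope $f^*$ of $f\in C(Q,\er)$ is the infimum of the downward directed family of continuous concave functions $g\ge f$. The map $f\mapsto f^*$ is sublinear and $1$-Lipschitz in the supremum norm.

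We use the following facts from \cite[\S I.4]{alfsen}. Every positive measure has a maximal majorant. A measure $\lambda$ is maximal if and only if $f^*=f$ $\lambda$-a.e.\ for each $f\in C(Q,\er)$. Hence a positive measure bounded above by a multiple of a finite sum of maximal measures is maximal. Maximal measures are carried by $\ov{\ext Q}$.

\begin{fact}\label{F:lift}
Let $H$ be a Banach space, $L$ a compact space and $\theta:L\to B_{H^*}$ a continuous map such that $\norm{h}=\max_{s\in L}\Re\theta(s)(h)$ for $h\in H$. Then every maximal measure on $B_{H^*}$ equals $\theta(\nu)$ for some $\nu\in M_+(L)$.
\end{fact}

\begin{proof}
By the separation theorem and Milman's theorem, the compact set $\theta(L)$ contains $\ext B_{H^*}$, so it carries all maximal measures. Positive measures lift along continuous surjections of compact spaces.
\end{proof}

The next fact comes from \cite[Theorem 3.11]{fuhr-phelps}, see \cite[Fact 5.22]{KS}. We will use it without further reference.

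\begin{fact}
The ball $B_{E^*}$ is a simplexoid if and only if each point of $S_{E^*}$ is the barycenter of exactly one maximal probability measure.
\end{fact}

\subsection{Measures on $K\times B_{E^*}$}

Let $K$ be a compact space. The dual of $C(K,E)$ is the space $M(K,E^*)$ of regular $E^*$-valued measures with the total variation norm. For $\mu\in M(K,E^*)$ and $e\in E$ we put $\mu_e(C)=\mu(C)(e)$. The formula $T\f(t,b)=b(\f(t))$ defines an isometry $T:C(K,E)\to C(K\times B)$, whose adjoint is given by
$$(T^*\nu)_e(C)=\int_{C\times B}b(e)\di\nu(t,b).$$
We set
$$N(\mu)=\{\nu\in M_+(K\times B)\setsep T^*\nu=\mu,\ \norm{\nu}=\norm{\mu}\}.$$
By \cite[Lemma 5.2(a)]{KS}, the relation $\nu_1\prec_{\D}\nu_2$ means that
\begin{equation}\label{eq:order}
\int\min_{j\le n}\Re T\f_j\di\nu_1\le\int\min_{j\le n}\Re T\f_j\di\nu_2
\end{equation}
for all finite families $\f_1,\dots,\f_n\in C(K,E)$.

For $F\in C(K\times B,\er)$ let $F_t=F(t,\cdot)$. Let $\K$ be the cone of those $F$ for which every $F_t$ is concave, and let $\widehat F=\inf\{G\in\K\setsep G\ge F\}$. We need the following results of Batty and of Kalenda and Spurn\'y.

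\begin{fact}\label{F:KS}
Let $\mu\in M(K,E^*)$.
\begin{enumerate}[$(a)$]
\item Each $\nu\in N(\mu)$ is carried by $K\times S_{E^*}$ and satisfies $\pi_1(\nu)=\abs{\mu}$ \cite[Lemma 3.1 and Proposition 3.5(a)]{KS}.
\item The set $N(\mu)$ has a $\prec_{\D}$-largest element $W\mu$ \cite[Proposition 3.3 and Lemma 4.1]{batty}, \cite[Lemma 5.2(c)]{KS}.
\item For $\nu_1,\nu_2\in N(\mu)$ we have $\nu_1\prec_{\D}\nu_2$ if and only if $\int F\di\nu_1\le\int F\di\nu_2$ for all $F\in\K$ \cite[Theorem 5.11]{KS}.
\item $\widehat F(t,b)=(F_t)^*(b)$ for $F\in C(K\times B,\er)$ \cite[Lemma 5.17]{KS}.
\item Let $\lambda,\lambda'$ be probabilities on $B$ with a common barycenter in $S_{E^*}$. If $\int p\di\lambda\le\int p\di\lambda'$ for all weak$^*$ continuous sublinear $p:E^*\to\er$, then $\lambda\prec\lambda'$ \cite[Theorem 5.4]{KS}.
\end{enumerate}
\end{fact}

\subsection{Minimal measures for subspaces}

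Let $H$ be a nonzero closed subspace of $C(K,E)$. For $\varphi\in H^*$ let $N_H(\varphi)$ consist of all $\nu\in M_+(K\times B)$ such that $\norm{\nu}=\norm{\varphi}$ and $T^*\nu$ extends $\varphi$. We write $\nu_1\prec_{\D(H)}\nu_2$ if \eqref{eq:order} holds for all finite families in $H$. This is a pre-order. Two measures are \emph{equivalent} if each precedes the other, and a measure is \emph{minimal} if it is equivalent to all its predecessors.

We say that $H$ \emph{has unique minimal measures} if, for each $\varphi\in H^*$, any two minimal elements of $N_H(\varphi)$ are equivalent. For $H=C(K,E)$ equivalent measures in $N(\mu)$ are equal \cite[Observation 5.7]{KS}, so this is the property characterized in \cite[Theorem 5.23]{KS}.

\begin{prop}\label{P:dictionary}
The space $H$ has unique minimal measures if and only if $B_{H^*}$ is a simplexoid.
\end{prop}

\begin{proof}
Define $\theta:K\times B\to B_{H^*}$ by $\theta(t,b)(\f)=b(\f(t))$ and fix $\varphi\in S_{H^*}$. A positive measure $\nu$ belongs to $N_H(\varphi)$ exactly when $\theta(\nu)$ is a probability with barycenter $\varphi$.

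For $\nu_1,\nu_2\in N_H(\varphi)$, the relation $\nu_1\prec_{\D(H)}\nu_2$ says that $\int p\di\theta(\nu_2)\le\int p\di\theta(\nu_1)$ whenever $p$ is a finite maximum of weak$^*$ continuous real-linear functionals. Any weak$^*$ continuous sublinear function is the supremum of an upward directed family of such maxima. By Dini's theorem and Fact~\ref{F:KS}$(e)$,
$$\nu_1\prec_{\D(H)}\nu_2\iff\theta(\nu_2)\prec\theta(\nu_1).$$
By Fact~\ref{F:lift}, all maximal probabilities with barycenter $\varphi$ lie in $\theta(N_H(\varphi))$. Hence $\theta$ induces a bijection of the equivalence classes of minimal elements of $N_H(\varphi)$ onto these probabilities.
\end{proof}

\subsection{Injective tensor products and $L_1$-preduals}

The space $Z=X\inj E$ is the closed linear span in $C(A\times B)$ of the functions $x\otimes e:(a,b)\mapsto a(x)b(e)$, where $x\in X$ and $e\in E$. If $X$ is a closed subspace of $C(K)$, then $Z$ is isometric to the closed linear span of $\{x\cdot e\setsep x\in X,e\in E\}$ in $C(K,E)$. This always applies with $K=A$.

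Let $a\otimes b\in Z^*$ be the evaluation at $(a,b)$ and define
$$m:A\times B\to B_{Z^*},\qquad m(a,b)=a\otimes b.$$
The map $m$ is continuous and separately affine, $\norm{a\otimes b}=\norm{a}\norm{b}$, and Fact~\ref{F:lift} applies to $m$.

For a scalar measure $\tau\in M(A)$ define $r(\tau)\in X^*$ by $r(\tau)(x)=\int a(x)\di\tau(a)$. A measure $\mu\in M(A,E^*)$ \emph{represents} $\varphi\in Z^*$ if $r(\mu_e)(x)=\varphi(x\otimes e)$ for all $x$ and $e$. In that case $\norm{\varphi}\le\norm{\mu}$. We call $\mu$ \emph{boundary} if $\abs{\mu}$ is maximal, and \emph{antihomogeneous} if $\mu(\alpha C)=\ov\alpha\mu(C)$ for all Borel sets $C\subset A$ and $\alpha\in S_\ef$. We set
$$\begin{aligned}
M_b(\varphi)=\{\mu\in M(A,E^*)\setsep{}&\mu\mbox{ is boundary and antihomogeneous},\\
&\mu\mbox{ represents }\varphi\mbox{ and }\norm{\mu}=\norm{\varphi}\}.
\end{aligned}$$

A function $f\in C(A)$ is \emph{homogeneous} if $f(\alpha a)=\alpha f(a)$ for $\alpha\in S_\ef$. An antihomogeneous scalar measure is determined by the integrals of homogeneous functions. Indeed, it gives the same integral to any $f\in C(A)$ and to the homogeneous function $a\mapsto\int_{S_\ef}\ov\alpha f(\alpha a)\di\alpha$, where $\mathrm{d}\alpha$ is the Haar probability.

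\begin{fact}\label{F:L1}\
\begin{enumerate}[$(a)$]
\item If $X$ is an $L_1$-predual and $\tau\in M(A)$ is boundary and antihomogeneous with $r(\tau)=0$, then $\tau=0$.
\item The range of a norm-one projection on an $L_1$-space, in particular on $M(A)$, is isometric to an $L_1$-space.
\end{enumerate}
\end{fact}

\begin{proof}
For $(b)$ see \cite[\S17]{lacey}. Assertion $(a)$ is a form of the Lazar--Effros theorem \cite[\S21, Theorem 7 and \S23, Theorem 5]{lacey}. That theorem says that, for an $L_1$-predual, two maximal probabilities on $A$ with the same barycenter agree on homogeneous continuous functions.

To deduce $(a)$, write $\tau=\sum_\alpha\alpha\tau_\alpha$ with $0\le\tau_\alpha\le\abs{\tau}$, where $\alpha$ runs through $\{\pm1,\pm i\}\cap\ef$. Let $\lambda$ be the sum of the images of $\tau_\alpha$ under $a\mapsto\alpha a$. Then $\lambda$ is maximal and agrees with $\tau$ on homogeneous functions. In particular, $r(\lambda)=0$. Comparing $\lambda$ with its image under $a\mapsto-a$, we get $\int f\di\lambda=-\int f\di\lambda$ for all homogeneous $f$. So $\tau$ annihilates these functions, and $\tau=0$.
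\end{proof}

\section{Uniqueness for a fixed vector measure}

In this section we show that both uniqueness questions for $N(\mu)$ are decided by a single measure on $B$. For $\nu,\nu'\in M_+(K\times B)$ we write $\nu\sqsubseteq\nu'$ if $\int F\di\nu'\le\int F\di\nu$ for all $F\in\K$. This is a partial order, since $\K-\K$ is dense in $C(K\times B,\er)$ by the lattice version of the Stone--Weierstrass theorem. If $K$ is a singleton, it is the Choquet order. Set
$$U(\nu)=\{\nu'\setsep\nu\sqsubseteq\nu'\},\qquad p_\nu(F)=\int\widehat F\di\nu\quad\mbox{for }F\in C(K\times B,\er).$$
All elements of $U(\nu)$ agree on continuous functions affine in the second variable. In particular, they have the same first marginal and the same image under $T^*$. The sets $U(\nu)$ are weak$^*$ compact, so by Zorn's lemma each of them contains a $\sqsubseteq$-maximal measure.

The first lemma adapts the classical arguments behind the Mokobodzki test and the Choquet--Meyer theorem.

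\begin{lemma}\label{L:HB}
Let $\nu\in M_+(K\times B)$.
\begin{enumerate}[$(a)$]
\item The functional $p_\nu$ is sublinear and $U(\nu)$ is the set of linear functionals dominated by it. Hence $p_\nu(F)=\max\{\int F\di\nu'\setsep\nu'\in U(\nu)\}$.
\item If $\pi_2(\nu)\prec\lambda'$, then $\lambda'=\pi_2(\nu')$ for some $\nu'\in U(\nu)$.
\item $U(\nu)=\{\nu\}$ if and only if $p_\nu$ is additive on $C(K\times B,\er)$.
\item $U(\nu)$ has exactly one $\sqsubseteq$-maximal element if and only if $p_\nu$ is additive on $-\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$: The cone $\K$ is stable under finite minima, so monotone convergence for nets gives
$$p_\nu(F)=\inf\left\{\int G\di\nu\setsep G\in\K,\ G\ge F\right\}.$$
Thus $p_\nu$ is sublinear and dominates each element of $U(\nu)$. Conversely, a linear functional dominated by $p_\nu$ is positive, because $p_\nu(F)\le0$ for $F\le0$. It belongs to $U(\nu)$, because $p_\nu(G)=\int G\di\nu$ for $G\in\K$. The last claim follows from the Hahn--Banach theorem.

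$(b)$: For $f\in C(B,\er)$, assertion $(a)$ for a one-point space and Fact~\ref{F:KS}$(d)$ give
$$\int f\di\lambda'\le\int f^*\di\pi_2(\nu)=p_\nu(f\circ\pi_2).$$
Extend the functional $f\circ\pi_2\mapsto\int f\di\lambda'$ to one dominated by $p_\nu$ and use $(a)$.

$(c)$: If $U(\nu)=\{\nu\}$, then $p_\nu=\nu$ by $(a)$. If $p_\nu$ is additive, it is linear and dominates no other linear functional.

$(d)$: If $\nu_1$ is the only maximal element of $U(\nu)$, it is the largest one. Then $p_\nu=\nu_1$ on $-\K$ by $(a)$. Conversely, let $p_\nu$ be additive on $-\K$. The sets
$$U_F=\left\{\nu'\in U(\nu)\setsep\int F\di\nu'=p_\nu(F)\right\},\qquad F\in-\K,$$
are nonempty and compact, and additivity yields $U_{F+G}\subset U_F\cap U_G$. So they have a common point, which is the largest element of $U(\nu)$.
\end{proof}

Next we remove the variable $t$. For $f,g\in C(B,\er)$ put
$$\delta(f,g)=f^*+g^*-(f+g)^*\ge0.$$

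\begin{lemma}\label{L:marginal}
Let $\nu\in M_+(K\times B)$ and $\lambda=\pi_2(\nu)$.
\begin{enumerate}[$(a)$]
\item $U(\nu)=\{\nu\}$ if and only if $\lambda$ is maximal.
\item $U(\nu)$ has exactly one $\sqsubseteq$-maximal element if and only if $\lambda$ has a unique maximal majorant. This happens if and only if $\delta(f,g)=0$ $\lambda$-a.e.\ for all continuous convex $f,g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\C$ be $C(B,\er)$ in case $(a)$ and the cone of continuous convex functions in case $(b)$. We apply Lemma~\ref{L:HB}$(c),(d)$ both to $K$ and to a one-point space. In view of Fact~\ref{F:KS}$(d)$, it remains to show that the following conditions are equivalent:
\begin{enumerate}[$(i)$]
\item $\delta(f,g)=0$ $\lambda$-a.e.\ whenever $f,g\in\C$;
\item $\delta(F_t,G_t)(b)=0$ for $\nu$-almost all $(t,b)$ whenever $F,G\in C(K\times B,\er)$ have all their sections $F_t,G_t$ in $\C$.
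\end{enumerate}
To get $(i)$ from $(ii)$, take $F=f\circ\pi_2$ and $G=g\circ\pi_2$.

Assume $(i)$ and fix $F,G$. The map $t\mapsto(F_t,G_t)$ is norm continuous, so its range has a countable dense subset. By $(i)$ there is a $\lambda$-null set $L$ such that $\delta(f,g)=0$ on $B\setminus L$ for each pair $(f,g)$ in this subset. As $\delta$ is continuous in the supremum norm, $\delta(F_t,G_t)(b)=0$ for all $t\in K$ and $b\notin L$. Since $\nu(K\times L)=0$, we get $(ii)$.
\end{proof}

\begin{thm}\label{T:local}
Let $\mu\in M(K,E^*)$ and put $\lambda_\mu=\pi_2(W\mu)$.
\begin{enumerate}[$(a)$]
\item A measure $\nu\in N(\mu)$ is $\prec_{\D}$-minimal if and only if $\pi_2(\nu)$ is maximal. Such measures exist.
\item $N(\mu)$ is a singleton if and only if $\lambda_\mu$ is maximal.
\item $N(\mu)$ has a unique $\prec_{\D}$-minimal element if and only if $\lambda_\mu$ has a unique maximal majorant.
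\item The conditions in $(c)$ hold whenever $B$ is a simplexoid.
\end{enumerate}
\end{thm}

\begin{proof}
By Fact~\ref{F:KS}$(b),(c)$, the order $\prec_{\D}$ on $N(\mu)$ is the reverse of $\sqsubseteq$, and $N(\mu)\subset U(W\mu)$. Elements of $U(W\mu)$ have the same norm and the same image under $T^*$ as $W\mu$, so $N(\mu)=U(W\mu)$. In particular, $\nu\in N(\mu)$ is $\prec_{\D}$-minimal if and only if $U(\nu)=\{\nu\}$. Now $(a)$--$(c)$ follow from Lemma~\ref{L:marginal}.

If $B$ is a simplexoid and $b\in S_{E^*}$, then $\ep_b$ has a unique maximal majorant. By Lemma~\ref{L:marginal}$(b)$, $\delta(f,g)$ thus vanishes on $S_{E^*}$ for continuous convex $f,g$. Since $\lambda_\mu$ is carried by $S_{E^*}$, the same lemma gives $(d)$.
\end{proof}

\begin{remark}
Assertion $(a)$ is a reformulation of \cite[Theorem 5.15]{KS}, and $(d)$ is the main implication of \cite[Theorem 5.23]{KS}. If $E^*$ is strictly convex, then $f^*=f$ on $S_{E^*}=\ext B$ for each $f\in C(B,\er)$. So $(b)$ contains the main implication of \cite[Theorem 4.4]{KS}.
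\end{remark}

\section{Maximal measures on tensor products}

In this section $X$ and $E$ are arbitrary and $Z=X\inj E$. We are going to describe the maximal measures on $B_{Z^*}$. We begin with three properties of measures on a dual ball. The last one provides a substitute for constant functions.

\begin{lemma}\label{L:ball}
Let $\lambda\in M_+(B)$.
\begin{enumerate}[$(a)$]
\item If $\lambda$ is maximal, it is carried by $S_{E^*}$.
\item If $\lambda\prec\lambda'$ and $\int\abs{b(e)}^2\di\lambda(b)=\int\abs{b(e)}^2\di\lambda'(b)$ for all $e\in E$, then $\lambda=\lambda'$.
\item If $\lambda$ is carried by $S_{E^*}$, there are weak$^*$-to-norm continuous maps $e_n:B\to B_E$ such that $b(e_n(b))\to1$ for $\lambda$-almost all $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$: Suppose that $\lambda(sB)>0$ for some $s\in(0,1)$, and choose $b_0\in E^*$ of norm $1-s$. Replace $\lambda|_{sB}$ by the average of its translates by $b_0$ and $-b_0$. This produces a majorant of $\lambda$ and increases $\int\abs{b(e)}^2\di\lambda$ by $\lambda(sB)\abs{b_0(e)}^2$. So $\lambda$ is not maximal.

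$(b)$: Apply Lemma~\ref{L:HB}$(b)$ with $K=B$ to the image of $\lambda$ under $b\mapsto(b,b)$. We obtain $\gamma\in M_+(B\times B)$ with marginals $\lambda,\lambda'$ such that
$$\int b'(e)\ov{b(e)}\di\gamma(b,b')=\int\abs{b(e)}^2\di\lambda(b),\qquad e\in E,$$
because the integrand is affine in $b'$. It follows that $\int\abs{b'(e)-b(e)}^2\di\gamma=0$ for all $e$. Hence the support of $\gamma$ lies in the diagonal, and $\lambda=\lambda'$.

$(c)$: Fix $n$ and choose a compact set $C\subset S_{E^*}$ with $\lambda(B\setminus C)<2^{-n}$. Cover $C$ by finitely many open sets $V_j=\{b\in B\setsep\Re b(v_j)>1-2^{-n}\}$, where $v_j\in B_E$. Take continuous functions $u_j\ge0$ vanishing outside $V_j$ such that $\sum_ju_j\le1$, with equality on $C$. Put $e_n(b)=\sum_ju_j(b)v_j$. Then $\abs{b(e_n(b))}\le1$ on $B$ and $\Re b(e_n(b))>1-2^{-n}$ on $C$. We conclude by the Borel--Cantelli lemma.
\end{proof}

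\begin{thm}\label{T:marginals}
For $\nu\in M_+(A\times B)$ the following assertions are equivalent.
\begin{enumerate}[$(1)$]
\item $m(\nu)$ is a maximal measure on $B_{Z^*}$.
\item $\pi_1(\nu)$ is maximal on $A$ and $\pi_2(\nu)$ is maximal on $B$.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\implies(2)$: By symmetry it suffices to treat $\pi_2(\nu)$. Lemma~\ref{L:ball}$(a)$, applied to $m(\nu)$, shows that $\norm{a}=\norm{b}=1$ $\nu$-a.e. Let $\pi_2(\nu)\prec\lambda'$. Lemma~\ref{L:HB}$(b)$ with $K=A$ provides $\nu'\in U(\nu)$ such that $\pi_2(\nu')=\lambda'$. If $f$ is continuous and convex on $B_{Z^*}$, then $f\circ m\in-\K$. Thus $m(\nu)\prec m(\nu')$, and maximality gives $m(\nu)=m(\nu')$.

For $e\in E$ the function $\chi\mapsto\sup_{x\in B_X}\abs{\chi(x\otimes e)}^2$ is bounded and lower semicontinuous on $B_{Z^*}$. Its value at $a\otimes b$ is $\norm{a}^2\abs{b(e)}^2$. Since $\pi_1(\nu')=\pi_1(\nu)$ is carried by $S_{X^*}$, integration of this function gives
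$$\int\abs{b(e)}^2\di\pi_2(\nu)(b)=\int\abs{b(e)}^2\di\lambda'(b).$$
By Lemma~\ref{L:ball}$(b)$ we get $\lambda'=\pi_2(\nu)$.

$(2)\implies(1)$: Let $\omega$ be a maximal majorant of $m(\nu)$. We will show that $\omega=m(\nu)$. Apply Lemma~\ref{L:HB}$(b)$, with $A\times B$ in place of $K$ and $Z$ in place of $E$, to the image of $\nu$ under $(a,b)\mapsto(a,b,a\otimes b)$. We get a positive measure $\gamma$ on $(A\times B)\times B_{Z^*}$ with marginals $\nu$ and $\omega$ such that
\begin{equation}\label{eq:coupling}
\int F(a,b,\chi)\di\gamma\le\int F(a,b,a\otimes b)\di\nu
\end{equation}
for all continuous $F$ concave in $\chi$. Equality holds for $\ef$-valued continuous $F$ affine in $\chi$.

By Lemma~\ref{L:ball}$(a),(c)$ there are continuous maps $x_n:A\to B_X$ and $e_n:B\to B_E$ such that $a(x_n(a))\to1$ and $b(e_n(b))\to1$ $\nu$-a.e. Fix $x\in X$ and $e\in E$.

\smallskip

{\tt Step 1.} In $L^2(\gamma)$ we have $\chi(x\otimes e_n(b))\to a(x)$ and $\chi(x_n(a)\otimes e)\to b(e)$.

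\smallskip

By symmetry we prove only the first claim. Let $f(a)=\abs{a(x)}^2$, $I=\int f\di\pi_1(\nu)$ and $\ep>0$. As $\pi_1(\nu)$ is maximal, there is a continuous concave function $g\ge f$ on $A$ with $\int g\di\pi_1(\nu)<I+\ep$.

Let $\xi_n(b,\chi)\in A$ be the functional $y\mapsto\chi(y\otimes e_n(b))$. The map $\xi_n$ is continuous, it is affine in $\chi$, and $\xi_n(b,a\otimes b)=b(e_n(b))\,a$. By \eqref{eq:coupling} and dominated convergence,
$$\int\abs{\chi(x\otimes e_n(b))}^2\di\gamma\le\int g\circ\xi_n\di\gamma\le\int g\big(b(e_n(b))\,a\big)\di\nu\longrightarrow\int g\di\pi_1(\nu).$$
The equality case of \eqref{eq:coupling} gives
$$\int\chi(x\otimes e_n(b))\,\ov{a(x)}\di\gamma=\int b(e_n(b))\abs{a(x)}^2\di\nu\longrightarrow I.$$
Expanding the square, we obtain
$$\limsup_n\int\abs{\chi(x\otimes e_n(b))-a(x)}^2\di\gamma\le(I+\ep)-2I+I=\ep.$$

\smallskip

{\tt Step 2.} The functions $\zeta_n=\chi(x_n(a)\otimes e_n(b))$ converge to $1$ in $L^2(\gamma)$.

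\smallskip

Since $\abs{\zeta_n}\le1$, we have $\abs{1-\zeta_n}^2\le2-2\Re\zeta_n$. It remains to note that
$$\int\zeta_n\di\gamma=\int a(x_n(a))\,b(e_n(b))\di\nu\longrightarrow\norm{\nu}=\norm{\gamma}.$$

\smallskip

{\tt Step 3.} $\omega=m(\nu)$.

\smallskip

By Fact~\ref{F:lift}, $\omega$ is carried by $m(A\times B)$. Hence $\gamma$-almost everywhere $\chi$ is an elementary tensor, and therefore
$$\chi(x\otimes e)\,\zeta_n=\chi(x\otimes e_n(b))\,\chi(x_n(a)\otimes e).$$
Passing to the limit in $L^1(\gamma)$ we get $\chi(x\otimes e)=a(x)b(e)$ $\gamma$-a.e. Both sides are continuous, so they agree on the support of $\gamma$. As $x$ and $e$ were arbitrary, $\chi=a\otimes b$ on this support. Thus $\omega=m(\nu)$.
\end{proof}

\section{Uniqueness of maximal representing measures}

We keep the assumptions of the previous section and consider the sets $N(\mu)$ for $K=A$. The next lemma sorts the maximal measures representing a functional according to the underlying vector measure. The existence of boundary vector measures, which it also yields, goes back to \cite{saab}.

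\begin{lemma}\label{L:fibres}
Let $\varphi\in S_{Z^*}$.
\begin{enumerate}[$(a)$]
\item The maximal probabilities with barycenter $\varphi$ are exactly the measures $m(\nu)$, where $\nu$ is $\prec_{\D}$-minimal in $N(\mu)$ for some $\mu\in M_b(\varphi)$.
\item If $\mu_j\in M_b(\varphi)$ and $\nu_j\in N(\mu_j)$ for $j=1,2$, and $m(\nu_1)=m(\nu_2)$, then $\mu_1=\mu_2$.
\end{enumerate}
In particular, $M_b(\psi)\ne\emptyset$ for each $\psi\in Z^*$.
\end{lemma}

\begin{proof}
The group $S_\ef$ acts on $A\times B$ by $(a,b)\mapsto(\alpha a,\ov\alpha b)$, and $m$ is constant on the orbits. Observe also that, for a probability $\nu$, the measure $m(\nu)$ has barycenter $\varphi$ if and only if $T^*\nu$ represents $\varphi$.

$(a)$: Let $\mu\in M_b(\varphi)$ and let $\nu\in N(\mu)$ be minimal. Then $\pi_1(\nu)=\abs{\mu}$ is maximal, and so is $\pi_2(\nu)$ by Theorem~\ref{T:local}$(a)$. Hence $m(\nu)$ is maximal by Theorem~\ref{T:marginals}.

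Conversely, let $\omega$ be a maximal probability with barycenter $\varphi$. By Fact~\ref{F:lift}, $\omega=m(\nu)$ for a probability $\nu$. After averaging over $S_\ef$ we may assume that $\nu$ is invariant. Both marginals of $\nu$ are maximal by Theorem~\ref{T:marginals}. The measure $\mu=T^*\nu$ represents $\varphi$, so $1\le\norm{\mu}\le\norm{\nu}=1$. Thus $\nu\in N(\mu)$, the measure $\abs{\mu}=\pi_1(\nu)$ is maximal, and $\nu$ is minimal by Theorem~\ref{T:local}$(a)$. Finally, invariance gives
$$\mu_e(\alpha C)=\int_{\alpha C\times B}b(e)\di\nu=\int_{C\times B}\ov\alpha\,b(e)\di\nu=\ov\alpha\mu_e(C),$$
so $\mu\in M_b(\varphi)$.

$(b)$: By Fact~\ref{F:KS}$(a)$ and Lemma~\ref{L:ball}$(a)$, both $\nu_j$ are carried by $S=S_{X^*}\times S_{E^*}$. For $(a,b)\in S$ the set $m^{-1}(a\otimes b)$ is just the orbit of $(a,b)$. Hence $m^{-1}(m(C))=C$ for each invariant compact set $C\subset S$, and so $\nu_1(C)=\nu_2(C)$. The union of the orbits meeting a compact set is compact. By inner regularity, $\nu_1$ and $\nu_2$ therefore agree on all invariant Borel sets.

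If $f\in C(A)$ is homogeneous and $e\in E$, the function $f(a)b(e)$ is invariant. Thus
$$\int f\di(\mu_1)_e=\int f(a)b(e)\di\nu_1=\int f(a)b(e)\di\nu_2=\int f\di(\mu_2)_e.$$
Since both measures $(\mu_j)_e$ are antihomogeneous, they coincide.
\end{proof}

\begin{thm}\label{T:functional}
Let $X,E$ be Banach spaces and let $\varphi\in(X\inj E)^*$ have norm one. The following assertions are equivalent.
\begin{enumerate}[$(1)$]
\item There is a unique maximal probability with barycenter $\varphi$.
\item $M_b(\varphi)$ consists of a single measure $\mu$, and $\lambda_\mu$ has a unique maximal majorant.
\end{enumerate}
\end{thm}

\begin{proof}
$(2)\implies(1)$: Combine Lemma~\ref{L:fibres}$(a)$ with Theorem~\ref{T:local}$(c)$.

$(1)\implies(2)$: Each $N(\mu)$ has a minimal element, so Lemma~\ref{L:fibres} shows that $M_b(\varphi)$ is a singleton $\{\mu\}$. Let $\nu_1,\nu_2\in N(\mu)$ be minimal. By Theorem~\ref{T:local}$(c)$ it suffices to prove that $\nu_1=\nu_2$.

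Take $u\in C(A)$ with $0\le u\le1$, regard it as a function on $A\times B$, and set $\nu=u\nu_1+(1-u)\nu_2$. Then $\pi_1(\nu)=\abs{\mu}$ and $T^*\nu=u\mu+(1-u)\mu=\mu$, so $\nu\in N(\mu)$. The measure $\pi_2(\nu)\le\pi_2(\nu_1)+\pi_2(\nu_2)$ is maximal, so $\nu$ is minimal. By $(1)$ and Lemma~\ref{L:fibres}$(a)$ we get $m(\nu)=m(\nu_2)$, that is,
$$\int u(a)g(a\otimes b)\di\nu_1=\int u(a)g(a\otimes b)\di\nu_2,\qquad g\in C(B_{Z^*}).$$
As $u$ was arbitrary, $\nu_1$ and $\nu_2$ have the same image under $\Phi(a,b)=(a,a\otimes b)$. Every compact set $C\subset(A\setminus\{0\})\times B$ satisfies $\Phi^{-1}(\Phi(C))=C$, and hence $\nu_1(C)=\nu_2(C)$. Both measures vanish on $\{0\}\times B$, so they are equal.
\end{proof}

\begin{cor}\label{C:pairs}
The ball $B_{(X\inj E)^*}$ is a simplexoid if and only if $B_{E^*}$ is a simplexoid and the pair $(X,E)$ has the following property:
\begin{equation}\tag{U}
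M_b(\varphi)\mbox{ is a singleton for each }\varphi\in(X\inj E)^*.
\end{equation}
\end{cor}

\begin{proof}
In view of Theorems~\ref{T:functional} and~\ref{T:local}$(d)$, we only need to show that $B$ is a simplexoid if $B_{Z^*}$ is. Fix $a_0\in\ext A$ and let $\lambda_1,\lambda_2$ be maximal probabilities with barycenter $b_0\in S_{E^*}$. By Theorem~\ref{T:marginals} the measures $m(\ep_{a_0}\times\lambda_j)$ are maximal. They have the same barycenter $a_0\otimes b_0\in S_{Z^*}$, so they coincide. Since $b\mapsto a_0\otimes b$ is one-to-one, $\lambda_1=\lambda_2$.
\end{proof}

\section{A characterization of $L_1$-preduals}\label{s:char}

This section contains the main result. In the first subsection we construct the test spaces, in the second we show that they detect $L_1$-preduals, and in the third we draw the conclusions.

\subsection{The test spaces}

Let $G$ be a Banach space and $D\subset G$ a closed subspace. We denote by $E(G,D)$ the space $G\times D$ with the norm
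$$\norm{(u,v)}=\max\{\norm{u+v},\norm{u-v}\}.$$

\begin{lemma}\label{L:test}
If $G^*$ is strictly convex, then each proper face of the dual ball of $E(G,D)$ is a point or a segment. In particular, this ball is a simplexoid.
\end{lemma}

\begin{proof}
Let $E=E(G,D)$. Define weak$^*$ continuous linear contractions $j_\pm:G^*\to E^*$ by $j_\pm(c)(u,v)=c(u\pm v)$, and put $B_\pm=j_\pm(B_{G^*})$. These sets are compact and absolutely convex, and their union is norming. Hence $B=\co(B_+\cup B_-)$.

Let $P$ be a proper face of $B$. Then $P\subset S_{E^*}$ and $P=\co((P\cap B_+)\cup(P\cap B_-))$. Each of the sets $B_{G^*}\cap j_\pm^{-1}(P)$ is a convex subset of $S_{G^*}$, so it has at most one point. Thus $P$ is the convex hull of at most two points.
\end{proof}

Let $\1=(1,1,1)$. For $q=2,3,\dots$ we set $E_q=E(\ell_q^3,\ef\1)$. In other words, $E_q$ is $\ef^3\times\ef$ with the norm
$$\norm{(u,t)}=\max\{\norm{u+t\1}_q,\norm{u-t\1}_q\}.$$
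Further, let $E_0=E(G,D)$, where $G$ is the $\ell_2$-sum of the spaces $\ell_q^3$, $q=2,3,\dots$, and $D$ consists of the vectors all of whose blocks lie in $\ef\1$.

Lemma~\ref{L:test} applies to all these spaces. The space $E_0$ is isomorphic to $\ell_2$, because the norms $\norm{\cdot}_q$ on $\ef^3$ are uniformly equivalent to the Euclidean one. The projection onto the $q$-th block is a norm-one projection of $E_0$ onto an isometric copy of $E_q$.

\subsection{Linearity of the boundary representation}

We first observe that property (U) is inherited by well-placed subspaces.

\begin{lemma}\label{L:complemented}
If $(X,E)$ has property {\rm(U)} and $P$ is a norm-one projection of $E$ onto $E'$, then $(X,E')$ has property {\rm(U)}. In particular, so does $(X,\ef)$.
\end{lemma}

\begin{proof}
For $\varphi'\in(X\inj E')^*$ the functional $\varphi=\varphi'\circ(\id\otimes P)$ has the same norm as $\varphi'$. The map $P^*:(E')^*\to E^*$ is an isometry, so $\mu\mapsto P^*\circ\mu$ is an injection of the nonempty set $M_b(\varphi')$ into $M_b(\varphi)$. One-dimensional subspaces are ranges of norm-one projections by the Hahn--Banach theorem.
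\end{proof}

The next proposition is the core of the converse implication. The dual of $E_q$ contains two copies of $(\ell_q^3)^*$ glued along a plane. Uniqueness forces certain representing measures to take values in this plane.

\begin{prop}\label{P:converse}
If $(X,E_q)$ has property {\rm(U)} for infinitely many $q$, then $X$ is an $L_1$-predual.
\end{prop}

\begin{proof}
By Lemma~\ref{L:complemented}, for each $z\in X^*$ there is a unique antihomogeneous boundary measure $\rho(z)\in M(A)$ such that $r(\rho(z))=z$ and $\norm{\rho(z)}=\norm{z}$. Uniqueness gives $\rho(\alpha z)=\alpha\rho(z)$ for $\alpha\in\ef$. We will prove that $\rho$ is additive. Fix $z_1,z_2,z_3\in X^*$ with $z_1+z_2+z_3=0$. Below, $i$ runs through $1,2,3$.

\smallskip

{\tt Step 1.} If $(X,E_q)$ has property (U), there are $\mu_1,\mu_2,\mu_3\in M(A)$ such that
$$r(\mu_i)=z_i,\qquad\sum_i\mu_i=0,\qquad\sum_i\norm{\mu_i}\le3^{1/q}\sum_i\norm{z_i}.$$

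\smallskip

Let $\frac1p+\frac1q=1$. Identify $E_q^*$ with $\ef^3\times\ef$ by $(c,s)(u,t)=\sum_ic_iu_i+st$. The contractions $j_\pm:\ell_p^3\to E_q^*$ from the proof of Lemma~\ref{L:test} become
$$j_\pm(c)=(c,\pm(c_1+c_2+c_3)).$$
The map $R:E_q^*\to\ell_p^3$, $R(c,s)=c$, is also a contraction, since $\norm{(u,0)}=\norm{u}_q$.

Define $\varphi\in(X\inj E_q)^*$ by
$$\varphi(x\otimes(u,t))=\sum_iz_i(x)u_i.$$
As $\abs{u_i}\le\norm{u}_q\le\norm{(u,t)}$, we have $\norm{\varphi}\le\sum_i\norm{z_i}$. Let $\mu=(\mu_1,\mu_2,\mu_3,\mu_4)$ be the element of $M_b(\varphi)$, written in coordinates. Then $r(\mu_i)=z_i$ for $i\le3$. Consider the measures
$$\mu^\pm=j_\pm\circ R\circ\mu=(\mu_1,\mu_2,\mu_3,\pm(\mu_1+\mu_2+\mu_3)).$$
They are antihomogeneous, and they represent $\varphi$ because $r(\sum_i\mu_i)=\sum_iz_i=0$. Moreover $\abs{\mu^\pm}\le\abs{\mu}$, so they are boundary and have norm $\norm{\varphi}$. Thus both belong to $M_b(\varphi)$. Property (U) gives $\mu^+=\mu^-$, i.e., $\sum_i\mu_i=0$.

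Finally, $\sum_i\norm{\mu_i}$ is the total variation of $R\circ\mu$ computed in $\ell_1^3$. Since $\norm{c}_1\le3^{1/q}\norm{c}_p$, it is at most $3^{1/q}\norm{\mu}=3^{1/q}\norm{\varphi}$.

\smallskip

{\tt Step 2.} $\rho(z_1)+\rho(z_2)+\rho(z_3)=0$.

\smallskip

Let $Y=\ell_\infty^3/\ef\1$, so that $Y^*=\{c\in\ell_1^3\setsep\sum_ic_i=0\}$. Since $\sum_iz_i=0$, the formula $\psi(x\otimes[u])=\sum_iz_i(x)u_i$ defines a functional $\psi\in(X\inj Y)^*$. The triple from Step 1 is a $Y^*$-valued measure representing $\psi$, so $\norm{\psi}\le3^{1/q}\sum_i\norm{z_i}$. This holds for arbitrarily large $q$, and therefore $\norm{\psi}\le\sum_i\norm{z_i}$.

By Lemma~\ref{L:fibres} there is $(\tau_1,\tau_2,\tau_3)\in M_b(\psi)$. The measures $\tau_i$ are antihomogeneous and boundary, $r(\tau_i)=z_i$ and $\sum_i\tau_i=0$. Moreover,
$$\sum_i\norm{\tau_i}=\norm{\psi}\le\sum_i\norm{z_i}.$$
As $\norm{\tau_i}\ge\norm{z_i}$ for each $i$, we get $\norm{\tau_i}=\norm{z_i}$. Hence $\tau_i=\rho(z_i)$ and the claim follows.

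\smallskip

{\tt Step 3.} Conclusion.

\smallskip

We have shown that $\rho:X^*\to M(A)$ is a linear isometry. The map $r$ is a linear contraction with $r\circ\rho=\id$, so $\rho\circ r$ is a norm-one projection of $M(A)$ onto $\rho(X^*)$. By Fact~\ref{F:L1}$(b)$, $X^*$ is isometric to an $L_1$-space.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{T:main}
For a real or complex Banach space $X$ the following assertions are equivalent.
\begin{enumerate}[$(1)$]
\item $X$ is an $L_1$-predual.
\item The pair $(X,E)$ has property {\rm(U)} for every Banach space $E$.
\item For every Banach space $E$, the ball $B_{(X\inj E)^*}$ is a simplexoid if and only if $B_{E^*}$ is a simplexoid.
\item $B_{(X\inj E)^*}$ is a simplexoid whenever $\dim E=4$ and $B_{E^*}$ is a simplexoid.
\item $B_{(X\inj E_0)^*}$ is a simplexoid.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\implies(2)$: The set $M_b(\varphi)$ is nonempty by Lemma~\ref{L:fibres}. If $\mu,\mu'\in M_b(\varphi)$ and $e\in E$, then $\mu_e-\mu'_e$ is an antihomogeneous boundary measure and $r(\mu_e-\mu'_e)=0$. It vanishes by Fact~\ref{F:L1}$(a)$.

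$(2)\implies(3)$: This follows from Corollary~\ref{C:pairs}.

Assertion $(3)$ clearly implies $(4)$, and it implies $(5)$ by Lemma~\ref{L:test}.

$(4)\implies(1)$: By Lemma~\ref{L:test} and Corollary~\ref{C:pairs}, all the pairs $(X,E_q)$, $q\ge2$, have property (U). Apply Proposition~\ref{P:converse}.

$(5)\implies(1)$: By Corollary~\ref{C:pairs} the pair $(X,E_0)$ has property (U). By Lemma~\ref{L:complemented} so do all the pairs $(X,E_q)$, and Proposition~\ref{P:converse} applies again.
\end{proof}

Proposition~\ref{P:dictionary} translates this to the language of minimal measures. For $X=C(K)$, assertion $(2)$ below is \cite[Theorem 5.23]{KS}.

\begin{cor}\label{C:minimal}
Let $X$ be a nonzero closed subspace of $C(K)$. The following assertions are equivalent.
\begin{enumerate}[$(1)$]
\item $X$ is an $L_1$-predual.
\item For every Banach space $E$, the space $X\inj E\subset C(K,E)$ has unique minimal measures if and only if $B_{E^*}$ is a simplexoid.
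\end{enumerate}
\end{cor}

We close the section by showing that spaces with strictly convex duals cannot serve as test spaces.

\begin{example}\label{ex:fermat}
The space $X=\{x\in\ell_\infty^3\setsep x_1+x_2+x_3=0\}$ is not an $L_1$-predual, but $B_{(X\inj E)^*}$ is a simplexoid whenever $E^*$ is strictly convex.
\end{example}

\begin{proof}
The ball $A$ is the absolutely convex hull of the coordinate functionals $a_1,a_2,a_3$. They are pairwise linearly independent and are exposed by the permutations of $(1,-\frac12,-\frac12)$. So $\ext A$ consists of the three orbits $S_\ef a_i$, and the two-dimensional space $X^*$ is not isometric to $\ell_1^2$.

On the orbit $\{\alpha a_i\setsep\alpha\in S_\ef\}$ an antihomogeneous measure has the form $\ov\alpha\,b_i\di\alpha$ with $b_i\in E^*$. Hence antihomogeneous boundary measures correspond to triples $(b_1,b_2,b_3)$ with the norm $\sum_i\norm{b_i}$. Such a triple represents the functional $x\otimes e\mapsto\sum_ix_ib_i(e)$. Two triples represent the same functional if and only if they differ by some $(b,b,b)$.

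Let $E^*$ be strictly convex and let both $(b_i)$ and $(b_i-b)$ belong to $M_b(\varphi)$. Their average represents $\varphi$, so its norm is at least $\norm{\varphi}$. This forces $\norm{b_i+(b_i-b)}=\norm{b_i}+\norm{b_i-b}$ for each $i$. By strict convexity, $b_i$ and $b_i-b$ are nonnegative multiples of one vector. Thus $\norm{b_i}-\norm{b_i-b}=\pm\norm{b}$. These three numbers add up to zero, so $b=0$. Hence $(X,E)$ has property (U), and Corollary~\ref{C:pairs} completes the proof.
\end{proof}

\section{Overview of the results}

We end by summarizing what has been proved and what remains open.

\begin{itemize}
\item For $\mu\in M(K,E^*)$, the set $N(\mu)$ is a singleton if and only if $\lambda_\mu=\pi_2(W\mu)$ is maximal. It has a unique minimal element if and only if $\lambda_\mu$ has a unique maximal majorant (Theorem~\ref{T:local}).
\item For any $X$ and $E$, the maximal measures on $B_{(X\inj E)^*}$ are the images of the measures on $B_{X^*}\times B_{E^*}$ with maximal marginals (Fact~\ref{F:lift} and Theorem~\ref{T:marginals}).
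\item A norm-one functional $\varphi$ on $X\inj E$ has a unique maximal representing measure if and only if $M_b(\varphi)$ is a singleton $\{\mu\}$ and $\lambda_\mu$ has a unique maximal majorant (Theorem~\ref{T:functional}).
\item The simplexoid theorem of \cite{KS} holds with $X$ in place of $C(K)$ if and only if $X$ is an $L_1$-predual (Theorem~\ref{T:main} and Corollary~\ref{C:minimal}).
\item It suffices to test the four-dimensional spaces $E_q$, or the single space $E_0$. Spaces with strictly convex duals, in particular one-dimensional ones, do not suffice (Example~\ref{ex:fermat}). We do not know whether dimension two or three is enough, nor whether a single finite-dimensional test space exists.
\end{itemize}

\end{document}
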